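\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Fb}{\overline{\mathbb F}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{Nm}
\numberwithin{equation}{section}

\begin{document}

\title{Galois groups of random polynomials over $\F_q(t)$:\\ a sharp error term, characteristic two and arbitrary coefficient laws}
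\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a monic polynomial of degree $n$ with independent uniform coefficients of degree $\le d$ in $\F_q[t]$. For odd $q$, Entin proved that with probability tending to 1 its Galois group is $S_{n-k}\times C$, where the integer $k$ and the cyclic group $C$ are read off from the content of $f$. We prove this for every $q$, with failure probability at most $q^{-n/2+o(n)}$. For $d\ge13$ we show that the failure probability is asymptotic to $\frac{q-1}{q^{d-1}-q}\,q^{-n}$. We also prove the limit statement for every non-degenerate finitely supported law of the coefficients. The same argument rules out $A_n$ for every such law on $\Z$, removing the entropy hypothesis from the corresponding limit theorem of Blachar, Breuillard and Kozma.
\end{abstract}

\section{Introduction}

Let
\begin{equation}\label{eq:f}
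f=x^n+a_{n-1}x^{n-1}+\ldots+a_0
\end{equation}
have independent coefficients, uniform in $\{1,\ldots,H\}$, and let $G_f$ be its Galois group. One expects $G_f=S_n$ with high probability, both in the \emph{large box model} ($n$ fixed, $H\to\infty$) and in the \emph{restricted coefficients model} ($H\geq 2$ fixed, $n\to\infty$). In the first model Bhargava \cite{Bha} proved van der Waerden's conjecture $\P(G_f\ne S_n)=O(H^{-1})$. The strong form of that conjecture says that irreducible exceptions have probability $o(H^{-1})$; see \cite{BL} and its references for recent work on it.

In the second model, Bary-Soroker and Kozma \cite{BK} and Bary-Soroker, Koukoulopoulos and Kozma \cite{BKK} showed that $\P(G_f\supset A_n)\to1$ for $H\ge35$. Breuillard and Varj\'u \cite{BV} proved this for $H\ge2$ under the Riemann Hypothesis for Dedekind zeta functions (ERH). Kogler \cite{Kog} recently settled irreducibility for $0/1$ coefficients unconditionally. Excluding $A_n$ is a separate problem. Blachar, Breuillard and Kozma \cite{BBK} solved it, with error $O(1/\log n)$, for coefficient laws whose R\'enyi entropy of order 2 exceeds 12, for instance when $H>e^{12}$.

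We now turn to function fields. Let $q$ be a prime power and let $\cF_{n,d}$ be the set of polynomials \eqref{eq:f} with $a_i\in\F_q[t]$, $\deg a_i\le d$. Write
$$f=c(x)g(t,x),\qquad k=\deg c,\qquad C=\Gal(c/\F_q),$$
where $c\in\F_q[x]$ is the monic content of $f$ as a polynomial in $t$. The group $G_f$ of $f$ over $\F_q(t)$ embeds in $S_{n-k}\times C$. It is undefined if $f$ has an inseparable irreducible factor, and we include that case in the event $G_f\ne S_{n-k}\times C$.

For uniform $f\in\cF_{n,d}$, Entin and Popov \cite{EP} showed that with limit probability 1 the group $G_f$ has index at most 2 in $S_{n-k}\times C$. Entin \cite{Ent} proved $\P(G_f=S_{n-k}\times C)\to1$ for odd $q$. He remarked that his method would give an error $O(n^{-\delta})$, and that characteristic 2 and general non-uniform coefficient laws would need further ideas. We address all three points. Put
$$\eta_d=\frac{\max(8,\,d+4)}{16}.$$

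\begin{thm}\label{thm:main}
Fix any prime power $q$ and any $d\ge1$, and let $f\in\cF_{n,d}$ be uniformly random.
\begin{enumerate}
\item[(i)] As $n\to\infty$ we have $q^{-n}\ll\P(G_f\ne S_{n-k}\times C)\le q^{-\min(1,\eta_d)n+o(n)}$.
\item[(ii)] If $d\ge13$, then
$$\P(G_f\ne S_{n-k}\times C)=\frac{q-1}{q^{d-1}-q}\,q^{-n}\left(1+O(q^{-n/17})\right).$$
\end{enumerate}
\end{thm}

The main term in (ii) comes from reducible $g$. The substance of the theorem is the following bound for irreducible polynomials, which is uniform in both $n$ and $d$.

\begin{thm}\label{thm:count}
Let $\eps>0$, $n\ge2$, $d\ge1$. The proportion of $f\in\cF_{n,d}$ that are irreducible, and are either inseparable or have $\Gal(f/\Fb_q(t))\ne S_n$, is $O_{q,\eps}(q^{-\eta_dn+d+\eps nd})$.
\end{thm}

\begin{cor}
Let $f\in\cF_{n,d}$ be uniformly random. For fixed $q,d$ and $n\to\infty$,
$$\P(G_f\ne S_n\mid f\text{ irreducible})\le q^{-\eta_dn+o(n)}.$$
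For fixed $q$, fixed $n\ge33$ and $d\to\infty$, the strong form of van der Waerden's conjecture holds over $\F_q(t)$:
$$\P(f\text{ irreducible},\ G_f\ne S_n)\le q^{-(n/16-1)d+o(d)}=o(q^{-d}).$$
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:count}. For the first claim use also $\P(f\text{ irreducible})\to1-q^{-d}$, proved in \cite{EP}.
\end{proof}

The limit statement holds for any coefficient law that is neither deterministic nor constant in $t$.

\begin{thm}\label{thm:law}
Let $q$ be any prime power. Let $\mu$ be a finitely supported probability measure on $\F_q[t]$ that is not a point mass and is not supported on $\F_q$. If the $a_i$ in \eqref{eq:f} are independent with law $\mu$, then
$$\P(G_f=S_{n-k}\times C)=1-O_{q,\mu}(1/\log n).$$
\end{thm}

Part of the proof carries over to the integers.

\begin{thm}\label{thm:Z}
Let $\mu$ be a finitely supported probability measure on $\Z$ that is not a point mass. Let the $a_i$ in \eqref{eq:f} be independent, with $a_1,\ldots,a_{n-1}$ of law $\mu$ and $a_0$ of a fixed finitely supported law on $\Z\setminus\{0\}$. Then with probability tending to 1 some prime divides $\disc f$ exactly once.
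\end{thm}

\begin{cor}
For coefficients uniform in $\{1,\ldots,H\}$ we have $\P(G_f=S_n)\to1$ for every $H\ge35$, and under ERH for every $H\ge2$.
\end{cor}

\begin{proof}
Theorem \ref{thm:Z} excludes $A_n$. Combine this with the results of \cite{BKK,BV} quoted above.
\end{proof}

\begin{rem}
We expect the probability in Theorem \ref{thm:main} to be $q^{-n+o(n)}$ for every $d$. We prove this only for $d\ge12$. For $d\le11$ our upper and lower bounds differ by a factor of at most 2 in the exponent. Theorem \ref{thm:Z} is qualitative, so it does not supersede the rate in \cite{BBK} for laws of large entropy.
\end{rem}

\section{Outline of the proof}

\subsection{Notation and conventions}

Let $p$ be the characteristic of $\F_q$ and put $N=n(d+1)$, so that $|\cF_{n,d}|=q^N$. Separability refers to the variable $x$. In the two propositions below and in \S\S\ref{sec:imprim}--\ref{sec:count}, implied constants may depend on $q$ and $\eps$ but not on $n$ or $d$. The length of a finite scheme $Z$ is $|Z|$, and $\sigma$ is the $q$-power Frobenius.

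Let $S=\mathbf P^1_t\times\mathbf P^1_x$. We regard $f\in\cF_{n,d}$ as a section of $\cO(n,d)$. If $\deg_tf=d$, we write $X_f\subset S$ for its zero scheme. At a geometric point $z=(\tau,\alpha)$ we use the coordinates $u=t-\tau$ and $v=x-\alpha$, replaced by $1/t$ and $1/x$ at infinity. The standard affine charts give a local equation $f_z\in\F_q(z)[[u,v]]$.

For $\phi\in K[[u,v]]$ put $\partial=\partial/\partial v$ and
$$\ell(\phi)=\dim_K K[[u,v]]/(\phi,\partial\phi).$$
Thus $\ell(\phi)>0$ if and only if $\phi\in(u,v^2)$. Such a $\phi$ is a \emph{fold} if its coefficients of $u$ and of $v^2$ are both nonzero. We call $z$ a \emph{ramification point} if $\ell_z:=\ell(f_z)>0$. We call $\tau$ a \emph{simple branch point} if exactly one ramification point lies over $\tau$ and that point is a fold.

At a simple branch point, $f$ factors over $\Fb_q((u))$ into linear factors and one Eisenstein quadratic. So if $f$ is separable, inertia is generated by the transposition of the two roots that meet at the fold. This is true in every characteristic.

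\subsection{Reduction to two propositions}

\begin{prop}\label{prop:imprim}
The number of irreducible $f\in\cF_{n,d}$ that are inseparable, or not absolutely irreducible, or have imprimitive $G_f$, is $O(q^{(3/4+\eps)N})$.
\end{prop}

\begin{prop}\label{prop:branch}
Let $n\ge2$, $d\ge1$. The number of absolutely irreducible separable $f\in\cF_{n,d}$ with $\deg_tf=d$ and no simple branch point is $O(q^{N-\eta_dn+d+\eps N})$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:count}]
A primitive group containing a transposition is $S_n$, by Jordan's theorem. A normal subgroup of $S_n$ containing a transposition is all of $S_n$. Hence every exception is counted by Proposition \ref{prop:imprim}, or by Proposition \ref{prop:branch} with some $d'\le d$ in place of $d$. The exponent in Proposition \ref{prop:branch} increases with $d$, and $\eta_dn\le N/4$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
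If $g$ is separable with group $S_{n-k}$ over $\Fb_q(t)$, its splitting field is linearly disjoint from that of $c$, so $G_f=S_{n-k}\times C$. If $g$ is reducible, then $G_f\ne S_{n-k}\times C$. By Theorem \ref{thm:count}, the number of exceptions with irreducible $g$ is at most
\begin{equation}\label{eq:irr}
\sum_kq^kq^{(n-k)(d+1-\eta_d)+o(n)}=q^{N-\eta_dn+o(n)}.
\end{equation}

If $g$ is reducible, then $f=f_1f_2$ with $f_1\in\cF_{m,e}$ and $f_2\in\cF_{n-m,d-e}$, for some $m$ and some $1\le e\le d-1$. There are $q^{m(e+1)+(n-m)(d-e+1)}\le q^{N-n}$ such pairs for each $m,e$. This gives the upper bound in (i).

Unique factorization $f=cg$ shows that $\cF_{m,1}$ has $(1-q^{-1})q^{2m}$ elements of content 1 when $m\ge1$. For the lower bound in (i) with $d=1$, take $g=g_1(t,x^2)$ with $g_1\in\cF_{\lfloor n/2\rfloor,1}$ of content 1, and $c\in\{1,x\}$. For $d\ge2$, take $f=(x+t)f_2$ with $f_2\in\cF_{n-1,d-1}\setminus\F_q[x]$.

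For (ii), note that the factorizations with $2\le e\le d-2$ account for $O(nq^{N-2n})$ polynomials. Every other $f$ with reducible $g$ is $f_1f_2$ for a unique pair in which $f_1\in\cF_{m,1}$ has content 1 and $f_2\in\cF_{n-m,d-1}\setminus\F_q[x]$. Conversely, every such pair gives a reducible $g$, and no $f$ arises from more than $d$ pairs. The number of pairs is
$$\sum_{m=1}^n(1-q^{-1})q^{2m+(n-m)d}+O(q^{2n})=\frac{q-1}{q^{d-1}-q}\,q^{N-n}+O(q^{2n}).$$
Since $\eta_d\ge17/16$ for $d\ge13$, the contribution \eqref{eq:irr} fits into the error term.
\end{proof}

The idea behind Proposition \ref{prop:branch} is as follows. Two folds in one fiber depend on three parameters and impose four linear conditions on $f$. In \S\ref{sec:local} we show that the ratio $3/4$ persists for every way in which a branch point can fail to be simple, however wild or singular. A curve with no simple branch point therefore contains a long subscheme drawn from a short list. Lemma \ref{lem:rank} shows that such a subscheme imposes nearly independent conditions, provided it is not too long.

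The ramification may, however, consist of one closed point of very large degree, and then no suitable subscheme is defined over $\F_q$. In that case we impose the conditions at a geometric point and at only some of its Frobenius conjugates, and count by B\'ezout's theorem. This use of Frobenius twists is in the spirit of St\"ohr and Voloch \cite{SV}.

Theorems \ref{thm:law} and \ref{thm:Z} are proved by a different method in \S\S\ref{sec:law}--\ref{sec:Z}.

\section{Imprimitive groups}\label{sec:imprim}

\begin{lem}\label{lem:imprim}
Let $f\in\cF_{n,d}$ be absolutely irreducible and separable, with $G_f$ imprimitive. Then $n=ab$ for some $a,b\ge2$ such that:
\begin{enumerate}
\item[(i)] $f$ is reducible over a field $L$ generated over $\F_q(t)$ by a root of an absolutely irreducible $\Theta\in\cF_{b,d}$;
\item[(ii)] $f$ has at most $2ad$ simple branch points in $\Fb_q$;
\item[(iii)] $f$ lies in a set that depends only on $q,a,b,d$ and has size at most $a\binom{n+d}dq^{(a+b-1)(d+1)}$.
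\end{enumerate}
\end{lem}

\begin{proof}
Let $\xi$ be a root of $f$, and let $L$ be minimal with $\F_q(t)\subsetneq L\subsetneq\F_q(t,\xi)$. Its field of constants is $\F_q$. Let $b=[L:\F_q(t)]$ and let $F\in L[x]$ be the minimal polynomial of $\xi$, of degree $a$. Then $f=\Nm F$.

Let $D$ be the least effective divisor of $L$ whose Riemann--Roch space $\cL(D)$ contains the coefficients of $F$. These coefficients are integral over $\F_q[t]$, so $D$ is supported over $t=\infty$. Multiplicativity of the Gauss norm gives $\deg D=\deg_tf\le d$. Some coefficient $y$ of $F$ lies outside $\F_q(t)$, and it generates $L$ by minimality. Its minimal polynomial $\Theta=\Nm(x-y)$ has $\deg_t\Theta\le\deg D$. This proves (i).

There are $q^{b(d+1)}$ choices for $\Theta$, then $a$ choices for the position of $y$, and at most $\binom{b+d}d$ for $D$. Each of the other $a-1$ coefficients has at most $|\cL(D)|\le q^{d+1}$ values. This proves (iii).

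Finally $0\ne\disc F\in\cL((2a-2)D)$, so $\Nm(\disc F)$ is a nonzero polynomial in $t$ of degree at most $2ad$. A transposition cannot move a block of size $a\ge2$. Hence the two roots that meet over a simple branch point $\tau$ are roots of the same conjugate of $F$, and $\Nm(\disc F)$ vanishes at $\tau$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:imprim}]
An inseparable irreducible $f$ lies in $\F_q[t,x^p]$, which leaves at most $q^{N/2}$ possibilities. If $f$ is irreducible but not absolutely irreducible, it is the norm of a monic polynomial over $\F_{q^b}$ of bidegree at most $(n/b,d/b)$, for some $b\ge2$ dividing $n$. For each $b$ this leaves at most $q^{n(d/2+1)}\le q^{3N/4}$ possibilities. In the remaining case use Lemma \ref{lem:imprim}(iii), together with $a+b-1\le3ab/4$ and $\binom{n+d}d\le(1+\max(n,d))^{\min(n,d)}\ll q^{\eps N}$.
\end{proof}

\section{Ramification: the local count}\label{sec:local}

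Put $s=1/2$ if $p$ is odd and $s=1/4$ if $p=2$. In this section $Q$ is a power of $p$ and implied constants are absolute. The first lemma uses the change of variables behind Serre's mass formula \cite{Ser}.

\begin{lem}\label{lem:mass}
Let $\phi\in\F_Q[[u,v]]$ have independent uniform coefficients. For $l\ge4$ we have $\P(\ell(\phi)\ge l)\ll Q^{-2-sl}$.
\end{lem}

\begin{proof}
Let $\mathfrak o=\F_Q[[u]]$ and $E=\F_Q((u))$, with $|u|=Q^{-1}$. Almost surely $\phi$ is a unit times a distinguished polynomial $G\in\mathfrak o[v]$, meaning that $G$ is monic of some degree $e$ and $G\equiv v^e\pmod u$. Then $\ell(\phi)=\ord\disc G$. If $G\equiv G_0\pmod{u^j}$, then $\phi\in(G_0,u^j)$, an event of probability $Q^{-ej}$. So the law of $G$ is dominated by the Haar probability measure $dG$ on $\mathfrak o^e$. By Markov's inequality it suffices to prove
\begin{equation}\label{eq:int}
\sum_{e\ge2}\ \int_{G\text{ distinguished},\ \ord\disc G\ge4}|\disc G|^{-s}\,dG\ll Q^{-2}.
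\end{equation}
Inseparable $G$ have measure zero. We group the others by the \'etale algebra $A=E[v]/(G)$.

Let $\cO_A$ be the maximal order of $A$, normalized to have measure 1, with radical $\mathfrak r_A$ and discriminant $d_A$. The characteristic polynomial maps the generators of $A$ lying in $\mathfrak r_A$ onto the corresponding polynomials $G$, and is $|\Aut A|$-to-one. Its Jacobian has absolute value $|d_A|^{1/2}|\disc G|^{1/2}$, as one sees by factoring it through the $e$ embeddings of $A$. Since $s\le1/2$ and $|\disc G|\le|d_A|$, a subset $W\subset\mathfrak r_A$ stable under $\Aut A$ contributes at most
\begin{equation}\label{eq:W}
|d_A|^{1-s}\operatorname{vol}(W)/|\Aut A|
\end{equation}
to the integral of $|\disc G|^{-s}$. Equality holds if $A$ is a totally ramified field and $W$ is its set of uniformizers. Let $\omega(A)$ be the value of \eqref{eq:W} for $W=\mathfrak r_A$. Let $\Omega_e(Q)$ be the sum of $\omega(A)$ over totally ramified fields of degree $e$. Then $(1-Q^{-1})\Omega_e(Q)$ is the integral of $|\disc G|^{-s}$ over Eisenstein polynomials of degree $e$.

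If $p\nmid e$, these polynomials all have $\ord\disc G=e-1$, and they have measure at most $Q^{-e}$. Now let $p\mid e$, and write $G=v^e+\sum_{i<e,\,j\ge1}c_{ij}u^jv^i$. Evaluating $G'$ at a root shows that
$$\ord\disc G=\min\{ej+i-1:\ p\nmid i,\ c_{ij}\ne0\}.$$
The numbers $ej+i$ run once through the integers $\ge e$. So the Eisenstein polynomials with $\ord\disc G=e+r$, where $r\ge0$, have measure at most $Q^{-e-r+\lfloor r/p\rfloor}$. They contribute at most
\begin{equation}\label{eq:wild}
Q^{-(1-s)(e+r)+\lfloor r/p\rfloor}\le Q^{-e/2-r/6}.
\end{equation}
In all cases, therefore, $\Omega_e(Q)\ll Q^{-\max(2,e)/2}$.

A field of residue degree $j$ is totally ramified over $\F_{Q^j}((u))$. Hence such fields contribute at most $\sum_e\Omega_e(Q^j)\ll Q^{-j}$, and the sum $\Omega$ of $\omega$ over all fields is $O(Q^{-1})$. For pairwise non-isomorphic fields $L_i$ we have $\omega(\prod L_i^{n_i})=\prod\omega(L_i)^{n_i}/n_i!$. So the algebras that are not fields contribute $e^\Omega-1-\Omega\ll Q^{-2}$.

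This leaves only the totally ramified fields of degree $e\in\{2,3\}$. Their non-uniformizers contribute at most $Q^{-1}\Omega_e(Q)\ll Q^{-2}$. Their uniformizers enter \eqref{eq:int} only if $e=p=2$ and $r\ge2$, or $e=p=3$ and $r\ge1$. In both cases the left side of \eqref{eq:wild} sums to $O(Q^{-2})$.
\end{proof}

Next we convert this probability into a count of ideals. Let $K$ be a finite field of characteristic $p$ or $\Fb_p$, and let $\fm=(u,v)\subset K[[u,v]]$. List the monomials in $u$ and $v^2$ by increasing degree, and let $\fa_i$ be the ideal generated by all but the first $i$ of them. It has colength $2i$. Define
$$J_i(\phi)=(\phi,\partial\phi)+\fa_i,\qquad J^+=\{\psi\in J:\ \partial\psi\in J\}.$$
If $J$ is an ideal, so is $J^+$. For $J_1\supset J_2$, the map $\psi\mapsto(\psi,\partial\psi)$ embeds $J_1^+/J_2^+$ in $(J_1/J_2)^2$. If $p=2$, then $J_i(\phi)$ is stable under $\partial$, so $J_i(\phi)^+=J_i(\phi)$. Hence in every characteristic the colengths $l$ of $J_i(\phi)$ and $\kappa$ of $J_i(\phi)^+$ satisfy
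\begin{equation}\label{eq:kl}
l\le\kappa\le4sl.
\end{equation}

Call an ideal $J$ \emph{admissible} if it has colength at least 4 and, after extending scalars to $\Fb_p$, equals $J_i(\phi)$ for some $i$ and $\phi$. The \emph{special} ideals are $(u,v^3)$, $\fm^2$, and the ideals $J^+$ with $J$ admissible. Call $\phi$ \emph{ordinary} if it is a fold and $\ell(\phi)\le2$.

\begin{lem}\label{lem:special}
\begin{enumerate}
\item[(i)] Suppose that $0<\ell(\phi)<\infty$ and $\phi$ is not ordinary. Then $\phi$ lies in special ideals of colengths $\kappa_1\le\ldots\le\kappa_r$, where $\kappa_1\le10$, $\kappa_{i+1}-\kappa_i\le10$ and $\ell(\phi)\le\kappa_r\le3\ell(\phi)$.
\item[(ii)] Over $\F_Q$ there are $O(\kappa Q^{3\kappa/4-2})$ special ideals of colength $\kappa$.
\item[(iii)] Over $\Fb_p$, the special ideals of colength $\kappa$ form a constructible set of dimension at most $3\kappa/4-2$ in the Grassmannian of $\Fb_p[[u,v]]/\fm^\kappa$.
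\end{enumerate}
\end{lem}

\begin{proof}
(i) If $\ell(\phi)\ge4$, use the ideals $J_i(\phi)^+$ for which $J_i(\phi)$ has colength at least 4. The colength of $J_i(\phi)$ rises from 0 to $\ell(\phi)$ in steps of at most 2, which gives the claim.

Suppose that $\ell(\phi)\le3$. For odd $p$, a fold has $\ell=1$. For $p=2$, the ideal $(\phi,\partial\phi)$ is generated by elements of $K[[u,v^2]]$, so $\ell(\phi)$ is even. In either case $\phi$ is not a fold, since it is not ordinary. Therefore it lies in $(u,v^3)$ or in $\fm^2$.

(ii) The two ideals of colength 3 satisfy the bound. Let $J$ be admissible of colength $l$, with index $i$, and let $J^+$ have colength $\kappa$. The space $J/(\fm J+\fa_i)$ has dimension at most 2. By Nakayama's lemma, $\phi\in J^+$ has $J_i(\phi)=J$ exactly when $\phi$ and $\partial\phi$ span this space. By admissibility, this holds outside the zero set of some nonzero form of degree at most 2 on $J^+/\fm^{l+2}$. Such a form is nonzero at a quarter or more of the $\F_Q$-points. For random $\phi$ we get $\P(J_i(\phi)=J)\ge Q^{-\kappa}/4$.

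For a given $\phi$, the chain $J_i(\phi)$ contains at most one ideal of colength $l$, and it contains none unless $\ell(\phi)\ge l$. By Lemma \ref{lem:mass} and \eqref{eq:kl}, the number of admissible $J$ with given $l,\kappa$ is therefore
\begin{equation}\label{eq:adm}
O(Q^{\kappa-2-sl})=O(Q^{3\kappa/4-2}).
\end{equation}
Now sum over $l\le\kappa$.

(iii) For given $l$, admissibility involves only $\phi\bmod\fm^{l+2}$ and boundedly many $i$. So the admissible $J$ with given $l,\kappa$ form a constructible set defined over $\F_p$. Since \eqref{eq:adm} holds for every $Q$, the Lang--Weil estimate bounds the dimension of this set by $3\kappa/4-2$. The same bound holds for its image under $J\mapsto J^+$.
\end{proof}

\section{Ramification: two global lemmas}

The first lemma is an analog on $\mathbf P^1\times\mathbf P^1$ of Max Noether's bound for linear series on plane curves \cite{Har}. We prove it by splitting types, which are studied systematically for smooth curves in \cite{LV}.

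\begin{lem}\label{lem:rank}
Let $f\in\cF_{n,d}$ be absolutely irreducible with $\deg_tf=d\ge1$. Let $Z\subset X_f$ be a subscheme of length $\kappa$ over $\Fb_q$. The polynomials over $\Fb_q$ that are monic of degree $n$ in $x$, have degree $\le d$ in $t$, and vanish on $Z$, form an affine space of dimension at most
$$\frac{(2nd+n+d-\kappa)^2}{4nd}.$$
If $\kappa\le2n$, the dimension is also at most $N+d-\kappa$.
\end{lem}

\begin{proof}
Put $X=X_f$ and $\cL=\mathcal I_{Z/X}(n,d)$. Then $\chi:=\chi(\cL)=N+d-\kappa$. The sections of $\cO_S(n,d)$ vanishing on $Z$ form a space of dimension at most $1+h^0(\cL)$, and the monic ones lie in an affine hyperplane. It suffices to bound $h^0(\cL)$.

The projection $\pi:X\to\mathbf P^1_x$ is finite of degree $d$. Write $\pi_*\cL=\bigoplus_{i=1}^d\cO(e_i-1)$, so that $\sum e_i=\chi$ and $h^0(\cL)=\sum\max(e_i,0)$. Put $e=\max e_i$.

Pushing forward $0\to\cO(-n,-d)\to\cO_S\to\cO_X\to0$ exhibits $\pi_*\cO_X$ as an extension of $\cO(-n)^{d-1}$ by $\cO$. Hence $(\pi_*\cO_X)(n)$ is globally generated. The sheaf $\cL\otimes\pi^*\cO(1-e)$ has a nonzero section. As $X$ is integral, this section induces a map $\pi_*\cO_X\to\bigoplus\cO(e_i-e)$ that is generically an isomorphism. Consequently
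$$e-n\le e_i\le e\qquad(1\le i\le d).$$

If $\kappa\le2n$, then $\chi\ge n(d-1)$. No $e_i$ can then be negative, so $h^0(\cL)=\chi$. In general, $h^0(\cL)=0$ if $e\le0$ and $h^0(\cL)=\chi$ if $e\ge n$. For $0<e<n$, convexity gives $\max(e_i,0)\le e(e_i-e+n)/n$, so $h^0(\cL)\le e(\chi+nd-ed)/n$. In all three cases $h^0(\cL)\le(\chi+nd)^2/(4nd)$.
\end{proof}

For a closed subvariety $T$ of affine space over $\Fb_q$, let $\deg T$ be the sum of the degrees of its components.

\begin{lem}\label{lem:bezout}
Let $\dim T\le r$. Consider a system of inhomogeneous linear equations in $N$ unknowns, whose coefficients are polynomials in $y\in T$ of degree at most $\Delta$, with $\Delta\ge1$. Let $W_y\subset\Fb_q^{\,N}$ be its solution set. The number of points of $\F_q^N$ that lie in some $W_y$ with $\dim W_y\le\delta$ is at most
$$(r+1)(qN\Delta)^rq^\delta\deg T.$$
\end{lem}

\begin{proof}
First let $\Phi_1,\ldots,\Phi_\rho,D$ be polynomials of degree at most $\Delta'$, with $\Delta'\geq1$. We claim that on $T\setminus\{D=0\}$ the map $(\Phi_i/D)_i$ takes at most $(q\Delta')^r\deg T$ values in $\F_q^\rho$. We may assume that $T$ is irreducible and that some $\Phi_i/D$ is nonconstant on it. The relevant points then lie on the $q$ proper sections $\Phi_i=\gamma D$, $\gamma\in\F_q$. The claim follows from B\'ezout's theorem and induction on $r$.

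We prove the lemma by induction on $r$ as well, again with $T$ irreducible. Let $\rho$ be the generic rank on $T$ of the coefficient matrix. If $N-\rho>\delta$, there is nothing to count. Otherwise choose a $\rho\times\rho$ minor $D$ that does not vanish identically on $T$. The section $D=0$ has smaller dimension and degree at most $N\Delta\deg T$, so the induction hypothesis covers it.

Where $D\ne0$, fix the $N-\rho$ unknowns outside the minor. This can be done in at most $q^\delta$ ways. By Cramer's rule the other unknowns have the form $\Phi_i(y)/D(y)$, with degrees at most $N\Delta$. The claim then bounds the number of these points by $q^\delta(qN\Delta)^r\deg T$.
\end{proof}

\section{Polynomials with no simple branch point}\label{sec:count}

In this section we prove Proposition \ref{prop:branch}. Fix a small $\eps>0$.

A \emph{piece} is a subscheme of $S$ supported at one closed point and defined there either by $(u,v^2)$ or by a special ideal over the residue field. We call the piece \emph{ordinary} or \emph{special} accordingly. Over $\Fb_q$ it splits into conjugate \emph{geometric pieces}. A \emph{configuration} is a finite disjoint union of pieces with the following property: no geometric fiber of $t$ meets it in just one ordinary geometric piece, except possibly the fibers over a single place of $\F_q(t)$ of degree at most $\eps N$.

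\begin{lem}\label{lem:config}
There are $O(q^{(3/4+\eps)\kappa+\eps N})$ configurations of length $\kappa$.
\end{lem}

\begin{proof}
Fix the exceptional place, which can be done in $O(q^{\eps N})$ ways. Give a scheme $Z$ the weight $q^{-(3/4+\eps)|Z|}$. It suffices to show that the total weight of the configurations is bounded.

By Lemma \ref{lem:special}(ii), the special pieces at a closed point with residue field $\F_Q$ have total weight $O(\sum_{\kappa\ge3}\kappa Q^{-2-\eps\kappa})=O(Q^{-2-\eps})$.

Over a place with residue field $\F_Q$, the ordinary pieces are determined by a reduced divisor on $\mathbf P^1_{\F_Q}$, say of degree $j$. There are at most $2Q^j$ such divisors, each of weight $Q^{-(3/2+2\eps)j}$. Those with $j\ge2$ have total weight $O(Q^{-1-\eps})$, and those with $j=1$ have total weight at most 2. The case $j=1$ occurs only over the exceptional place or over a place lying under a special piece. We account for it by one factor 3 for that place and one for each special piece. The total weight is at most
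$$3\prod_{P\in\mathbf P^1}\left(1+O(q^{-(1+\eps)\deg P})\right)\prod_{z\in S}\left(1+O(q^{-(2+\eps)\deg z})\right),$$
where $P$ and $z$ run over closed points. Both products converge.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:branch}]
Let $f$ be as in the proposition. Its ramification scheme is finite. It is the zero scheme of the relative 1-jet of $f$, which is a section of an extension of $\cO(n,d)$ by $\cO(n-2,d)$. Summing over closed points, we get
\begin{equation}\label{eq:total}
\sum_z\ell_z\deg z=2d(n-1).
\end{equation}
At each closed ramification point $z$ we choose a \emph{full piece} contained in $X_f$. It is the ordinary piece if $f_z$ is ordinary, and otherwise it is given by the last ideal in Lemma \ref{lem:special}(i). Its length lies between $\ell_z\deg z$ and $3\ell_z\deg z$. Set
$$\kappa^*=2n-2\quad(d\le4),\qquad\kappa^*=n+nd/2\quad(d\ge5).$$
By \eqref{eq:total}, the full pieces have total length at least $\kappa^*$.

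\medskip\noindent{\bf Choosing a subscheme.}
Order the closed ramification points so that those over the same place are consecutive. Let $z$ be the first point at which the accumulated length of the full pieces reaches $\kappa^*$, and let $P$ be the place under $z$. We define a scheme $Z_0$ over $\F_q$ and a scheme $B$ over $\Fb_q$ in three cases.
\begin{enumerate}
\item[(a)] If $\deg P>\eps N$, let $Z_0$ be the union of the full pieces over the places preceding $P$. Let $B$ be the union of the full geometric pieces in one geometric fiber over $P$.
\item[(b)] If $\deg P\le\eps N<\deg z$, let $Z_0$ be the union of the full pieces preceding $z$. Let $B$ be one full geometric piece at $z$.
\item[(c)] If $\deg z\le\eps N$, let $B$ be empty. Let $Z_0$ consist of the full pieces preceding $z$, together with a piece at $z$ from Lemma \ref{lem:special}(i) or no piece at $z$, chosen so that $\kappa^*-10\eps N\le|Z_0|\le\kappa^*$.
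\end{enumerate}
Since $f$ has no simple branch point, $Z_0$ is a configuration. By \eqref{eq:total} we have $|B|\le6/\eps$. In case (a) the scheme $B$ has $\deg P$ disjoint conjugates, and in case (b) it has $\deg z$. So in every case there is a $j\ge0$ such that
$$Z=Z_0\sqcup B\sqcup\sigma B\sqcup\ldots\sqcup\sigma^{j-1}B\subset X_f,\qquad\kappa^*-10\eps N-6/\eps\le|Z|\le\kappa^*.$$
Apply Lemma \ref{lem:rank}, using its second bound if $d\le4$. The monic polynomials vanishing on $Z$ form an affine space of dimension at most $\delta=\delta^*+20\eps N+12/\eps$, where
$$\delta^*=N+d-\kappa^*\quad(d\le4),\qquad\delta^*=\tfrac9{16}nd+d\quad(d\ge5).$$
In both ranges
\begin{equation}\label{eq:exp}
\tfrac34\kappa^*+\delta^*\le N-\eta_dn+d+1.
\end{equation}

\medskip\noindent{\bf Parametrizing $B$.}
Describe $B$ by a vector $y$ listing the $t$-coordinate $\tau$ of its fiber, the $x$-coordinates of its points, and the entries of the reduced echelon matrices whose kernels are its special ideals. An ideal of colength $\kappa$ is taken modulo $\fm^\kappa$ here. There are $O(1)$ possibilities for the number of pieces, their kinds, charts and colengths, and the pivot columns. Fix these. In case (b) also fix $\tau$, which can be done in $O(q^{\eps N})$ ways.

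By Lemma \ref{lem:special}(iii), $y$ then lies on a fixed affine variety $T$ of degree $O(1)$. We claim that
\begin{equation}\label{eq:dimT}
\dim T\le\tfrac34|B|.
\end{equation}
Suppose that $B$ has $r_0$ ordinary pieces and $r_1$ special pieces, the latter of lengths $\kappa_1,\ldots,\kappa_{r_1}$. Apart from $\tau$, the number of parameters is at most
$$r_0+\sum_i\left(\tfrac34\kappa_i-1\right)=\tfrac34|B|-\tfrac12r_0-r_1.$$
This settles case (b). In case (a), $\tau$ is one more parameter, but $r_0\ge2$ or $r_1\ge1$ because $\tau$ is not a simple branch point. In case (c), $T$ is a point. This proves \eqref{eq:dimT}.

\medskip\noindent{\bf Counting.}
The inclusion $B\subset X_f$ is a system $\Lambda(y,f)=0$ of linear equations in the $N$ coefficients of $f$. The coefficients of this system lie in $\F_p[y]$ and have degree at most $n+d+1$. The inclusion $\sigma^iB\subset X_f$ is the system $\Lambda(y^{q^i},f)=0$, where the power is taken coordinatewise.

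Fix $Z_0$, $T$ and $j$. Apply Lemma \ref{lem:bezout} to these systems for $0\le i<j$, together with the equations for $Z_0\subset X_f$, taking $\Delta=(n+d+1)q^j$. At the parameter $y$ belonging to $f$, the solution set has dimension at most $\delta$. By \eqref{eq:dimT}, the number of $f$ with the given data is
$$O\left(N^{O(1)}q^{\frac34j|B|+\delta}\right).$$
Now sum over $Z_0$ using Lemma \ref{lem:config}, and over $T$ and $j$. Since $|Z_0|+j|B|\le\kappa^*\le 2N$, the total is $O(N^{O(1)}q^{\frac34\kappa^*+\delta^*+24\eps N})$. In view of \eqref{eq:exp}, rescaling $\eps$ completes the proof.
\end{proof}

\section{Arbitrary coefficient laws}\label{sec:law}

From now on implied constants may depend on all the fixed data. We look for a fiber with exactly one double root. This is the analog of the search for a prime dividing the discriminant once, as in \cite{Ent,BBK}. Further multiple roots of small degree are excluded by equidistribution.

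For roots of large degree we use Poonen's observation \cite{Poo} that $f_x$ does not involve the coefficients $a_i$ with $p\mid i$. The same observation underlies \cite{Ent}; compare also the treatment of sign coefficients in \cite{OS}. Irreducibility is proved by counting points, following the strategy of \cite{BV}.

\begin{lem}\label{lem:mix}
Fix $m\ge2$, a finite $\Z/m$-module $V$, a law on $V$, and two elements of its support, with difference $w$. Let $a_0,\ldots,a_n\in V$ be independent, with $a_1,\ldots,a_{n-1}$ of that law, and put $f=\sum a_ix^i$. Let $M\in(\Z/m)[x]$ be monic, with $M(0)$ invertible and $1\le\deg M\le n^{2/5}$. Let $h$ be uniform in $(\Z/m)[x]/(M)$ and independent of $f$. Then the laws of $f$ and $f+wh$ in $V[x]/MV[x]$ are at total variation distance $O(e^{-\sqrt n})$.
\end{lem}

\begin{proof}
The two laws have the same Fourier coefficient at every character $\chi$ that is trivial on all $wh$. At any other $\chi$ the coefficient of $f+wh$ is zero. Any $\deg M$ consecutive powers of $x$ generate $(\Z/m)[x]/(M)$ additively. So for such a $\chi$ there are $\gg n^{3/5}$ indices $1\le i<n$ with $\chi(wx^i)\ne1$. For each of them, $|\E\chi(a_ix^i)|$ is bounded away from 1. Thus $|\E\chi(f)|\le e^{-\gamma n^{3/5}}$ for a constant $\gamma>0$. The group has order $e^{O(n^{2/5})}$, so Fourier inversion gives the lemma.
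\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:law}]
Call an event \emph{rare} if its probability is $O(1/\log n)$. Replacing $t^p$ by $t$ changes neither the content nor the Galois group, because the corresponding extension is purely inseparable. We may therefore assume that $\mu$ is not supported on $\F_q[t^p]$.

Let $d$ be the largest degree in the support of $\mu$, let $\mu_*<1$ be its largest atom, and write $q=p^\nu$. Fix distinct $w_1,w_2$ in the support, and put
$$w=w_1-w_2,\qquad\Psi=wf_t-w'f.$$
The polynomial $\Psi$ is unchanged when $f$ is replaced by $f+wh$ with $h\in\F_p[x]$. It is nonzero outside an event of exponentially small probability. Indeed, if $w'\ne0$ then its coefficient of $x^n$ is nonzero, and otherwise $\Psi=wf_t$. The event $f_x=0$ also has exponentially small probability.

We use Lemma \ref{lem:mix} with $m=p$. By the Chinese remainder theorem, it lets us replace $f$ by $f+wh$, where the jets of $h$ at finitely many nonzero points $\alpha$, pairwise non-conjugate over $\F_p$, are independent and uniform over the fields $\F_p(\alpha)$. We apply it to only $e^{O(n^{1/3})}$ events, so its error terms are negligible and we omit them.

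\medskip\noindent{\bf Step 1: ramification points exist.}
For $\log^2n\le j\le n^{1/7}$, put $Q=q^j$. Let $\mathcal P_j$ be the set of $z=(\tau,\alpha)$ with $\F_p(\tau)=\F_p(\alpha)=\F_Q$. Note that $w(\tau)\ne0$ for such $z$. Let $E_z$ be the event
$$f(z)=f_x(z)=0,\qquad\Psi(z)\ne0.$$
Let $U=\sum_jj^{-1}\sum_{z\in\mathcal P_j}\mathbf 1_{E_z}$ be the number of closed points at which it occurs, and put $\lambda=\sum_j1/j\asymp\log n$.

We have $\P(E_z)=Q^{-2}\P(\Psi(z)\ne0)$. A nonzero $\Psi$ has $O(nQ)$ zeros in $\F_Q^2$, and $|\mathcal P_j|=Q^2+O(Q^{3/2})$. Hence $\E U=\lambda+O(\lambda/n)$.

If $z\in\mathcal P_j$ and $z'\in\mathcal P_{j'}$ have $x$-coordinates that are not conjugate over $\F_p$, then $\P(E_z\cap E_{z'})\le q^{-2j-2j'}$. Also, $E_z$ implies $f_t(z)\ne0$, so for each $\alpha$ it occurs for at most $d$ values of $\tau$. It follows that $\E U^2\le\lambda^2+\nu d\,\E U+o(1)$. By Chebyshev's inequality, $U=0$ is rare.

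\medskip\noindent{\bf Step 2: they lie over simple branch points of $g$.}
If $E_z$ holds, then $c(\alpha)\ne0$ and $g(z)=g_x(z)=0\ne g_t(z)$. The expected number of such $z\in\mathcal P_j$ at which $\alpha$ is at least a triple root is at most $Q^2\cdot Q^{-3}$, which is negligible.

Suppose instead that $g(\tau,x)$ has a multiple root $\beta\ne\alpha$, and let $e=[\F_p(\beta):\F_p]$. The polynomial $g(t,\beta)$ is nonzero, has degree at most $d$, and vanishes at $\tau$. Hence $e\ge j/d$. We show that each of the following three cases is rare.

\emph{Case 1: $e\le n^{1/3}$, and $\beta$ is not conjugate to $\alpha$ over $\F_p$.} For given $z$ and $\beta$ the probability is at most $Q^{-2}p^{-2e}$. The total is at most $\sum_j\sum_{e\ge j/d}p^{-e}=O(1/n)$.

\emph{Case 2: $\beta$ is conjugate to $\alpha$ over $\F_p$.} Then $\{\alpha,\beta\}=\{\gamma,\gamma^r\}$, where $r$ is a power of $p$ with $1<r\le\sqrt Q$. The function $\phi=f/w$ satisfies
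\begin{equation}\label{eq:conj}
\phi(\tau,\gamma)^r=\phi(\tau,\gamma^r),
\end{equation}
since both sides vanish. Equation \eqref{eq:conj} is unchanged when $wh$ is added to $f$. So, for given $z$ and $\beta$, the probability of this case is at most $Q^{-2}$ times the probability that $\Psi\ne0$ and \eqref{eq:conj} holds.

Fix $f$ with $\Psi\ne0$, and fix $r$. As a function of $\tau$, the left side of \eqref{eq:conj} has derivative zero. The right side has derivative $\Psi(\tau,\gamma^r)/w(\tau)^2$, which is a nonzero function for all but at most $n$ values of $\gamma$. For the remaining $\gamma$, equation \eqref{eq:conj} has $O(\sqrt Q)$ solutions $\tau$. The total probability is therefore $O(\sum_jj(nQ+Q^{3/2})Q^{-2})=O(1/n)$.

\emph{Case 3: $e>n^{1/3}$.} Condition on the $a_i$ with $p\nmid i$. This fixes $f_x$, which we may assume to be nonzero. Since $j>d$, we have $f_x(\tau,x)\ne0$ for each $\tau$ under consideration. So there are at most $nq^{n^{1/7}+1}$ candidate pairs $(\tau,\beta)$.

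Put $K=\lfloor n^{1/6}\rfloor$. The degree of $\beta^p$ over $\F_Q$ is at least $e/(\nu j)$, which exceeds $K$ for large $n$. Hence the equation $f(\tau,\beta)=0$ determines $a_p(\tau),\ldots,a_{Kp}(\tau)$ in terms of the other coefficients. As $j>d$, it determines $a_p,\ldots,a_{Kp}$ themselves. The total probability is at most $nq^{n^{1/7}+1}\mu_*^K$, which is negligible.

We conclude that, outside a rare event, $g$ has a simple branch point of degree at least $\log^2n$ over $\F_q$. Its conjugates are simple branch points too.

\medskip\noindent{\bf Step 3: the content is small.}
Fix $\eps>0$. We show that $k\ge\eps n$ is rare. Condition on the set $I=\{i:a_i\in\{w_1,w_2\}\}$ and on the $a_i$ with $i\notin I$. This fixes $\Psi$, which we may assume to be nonzero. Since $c\mid\Psi$, the divisor bound in $\F_q[x]$ leaves $e^{o(n)}$ candidates for $c$.

For a candidate of degree at least $\eps n$, the condition $c\mid f$ determines the $a_i$ with $i<\eps n$ in terms of the others. Its conditional probability is thus at most $\theta^{|I\cap[0,\eps n)|}$ for a constant $\theta<1$. The expectation of this quantity is exponentially small.

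\medskip\noindent{\bf Step 4: irreducibility over a fixed extension.}
Fix an absolutely irreducible $\Theta\in\cF_{b,d}$, where $b\ge1$. Let $\rho$ be the number of geometric components of the curve
$$\Gamma=\{\Theta(t,y)=g(t,x)=0\}\subset\mathbf A^3.$$
We show that $\rho\ne1$ is rare. We have $\rho\ge1$ unless $f\in\F_q[x]$, which has exponentially small probability. As $g$ has content 1, each fiber of $x$ on $\Gamma$ has at most $bd$ points. Hence $\rho\le bd$.

Take $Q=q^j$ with $j\asymp\log^2n$ and $(bd)!\mid j$. Then all components of $\Gamma$ are defined over $\F_Q$. They have degree $O(n)$, so by the Weil bound $|\Gamma(\F_Q)|=\rho Q+O(n^{O(1)}\sqrt Q)$. Only $O(n+\sqrt Q)$ of these points have $w(t)=0$ or $\F_p(x)\ne\F_Q$.

For every other $(\tau,y,\alpha)\in\F_Q^3$ with $\Theta(\tau,y)=0$, Lemma \ref{lem:mix} gives $\P(f(\tau,\alpha)=0)=1/Q$ up to a negligible error. There are at most $Q(Q+O(\sqrt Q))$ such triples. Therefore $\E\rho\le1+O(1/n)$, which proves the claim.

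\medskip\noindent{\bf Step 5: conclusion.}
We discard the rare events above. Step 4 with $\Theta=y$ shows that $g$ is a power of an absolutely irreducible polynomial. By Steps 2 and 3, some $g(\tau,x)$ has a simple root. So $g$ is absolutely irreducible and separable, and its geometric Galois group contains a transposition.

It remains to exclude an imprimitive $G_g$. Apply Lemma \ref{lem:imprim} to $g$, with $ab=n-k$, and fix a large constant $b_0$.
\begin{itemize}
\item If $a,b\ge b_0$, then by part (iii) and Step 3 the polynomial $f$ lies in a fixed set of size $n^{O(1)}q^{\eps n+2(d+1)n/b_0}$. Each element has probability at most $\mu_*^n$. This case is therefore rare once $\eps$ is small and $b_0$ is large.
\item If $b<b_0$, then by part (i) we have $\rho\ge2$ for one of finitely many $\Theta$. This is rare by Step 4.
\item If $a<b_0$, then part (ii) contradicts Step 2 for large $n$.
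\end{itemize}
Thus $\Gal(g/\Fb_q(t))=S_{n-k}$ outside a rare event, and then $G_f=S_{n-k}\times C$.
\end{proof}

\section{Integer coefficients}\label{sec:Z}

It is explained in \cite{BBK} that the obstacle to the direct approach is to exclude repeated factors of large degree modulo $p$. For a fixed prime $p$, the argument of Case 3 above excludes them.

\begin{proof}[Proof of Theorem \ref{thm:Z}]
Let $p_0>2$ exceed every possible value of $|a_0|$ and the diameter of the support of $\mu$. Fix $p_1>p_0$, and let $p$ range over the primes in $(p_0,p_1]$. For $1\le r\le p-1$, let $E_{p,r}$ be the event $f(r)\equiv f'(r)\equiv0\pmod p$.

Apply Lemma \ref{lem:mix} with $V=\Z/m$, where $m$ is any divisor of $\prod p^2$ greater than 1. Here $w$ is invertible, so $f$ is uniform modulo $(m,M)$ up to an error $O(e^{-\sqrt n})$. By the Chinese remainder theorem the events $E_{p,r}$ are asymptotically independent, each of limit probability $p^{-2}$. Hence
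\begin{equation}\label{eq:none}
\lim_{n\to\infty}\P(\text{no }E_{p,r}\text{ occurs})=\prod_{p_0<p\le p_1}(1-p^{-2})^{p-1}.
\end{equation}

Suppose that $E_{p,r}$ occurs and that none of the following holds:
\begin{enumerate}
\item[(a)] $p^2\mid f(r)$, or $(x-r)^3\mid f$ modulo $p$;
\item[(b)] $\pi^2\mid f$ modulo $p$ for a monic irreducible $\pi\ne x-r$ with $\deg\pi\le n^{1/3}$;
\item[(c)] $\pi^2\mid f$ modulo $p$ for a monic irreducible $\pi$ with $\deg\pi>n^{1/3}$.
\end{enumerate}
By Hensel's lemma, $f$ factors over $\Z_p$ as an Eisenstein quadratic in $x-r$ times a polynomial whose reduction is squarefree and prime to $x-r$. As $p$ is odd, it divides $\disc f$ exactly once.

The probability that $E_{p,r}$ and (a) both hold is at most $2p^{-3}+o(1)$. In (b) we have $\pi\ne x$, because $p\nmid a_0$. So the probability that $E_{p,r}$ and (b) both hold is at most
$$\sum_{1\le e\le n^{1/3}}p^e\left(p^{-2-2e}+O(e^{-\sqrt n})\right)\le2p^{-3}+o(1),$$
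where the base of the exponential in the error term is Euler's number.

For (c), condition on the $a_i$ with $p\nmid i$. This fixes $f'$ modulo $p$, which is nonzero with probability $1-o(1)$. There are then at most $n$ candidates for $\pi$. Let $\beta$ be a root of one of them, and put $K=\lfloor n^{1/3}\rfloor$. The element $\beta^p$ has the same degree over $\F_p$ as $\beta$, so $\beta^p,\beta^{2p},\ldots,\beta^{Kp}$ are linearly independent over $\F_p$. Hence $f(\beta)=0$ determines $a_p,a_{2p},\ldots,a_{Kp}$ modulo $p$ in terms of the other coefficients. Distinct elements of the support of $\mu$ are distinct modulo $p$. Thus (c) has probability at most $n\mu_*^K+o(1)=o(1)$, where $\mu_*<1$ is the largest atom of $\mu$.

Sum over $p$ and $r$ and use \eqref{eq:none}. The probability that no prime divides $\disc f$ exactly once has upper limit at most
$$\prod_{p_0<p\le p_1}(1-p^{-2})^{p-1}+\sum_{p>p_0}4p^{-2}.$$
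The product tends to 0 as $p_1\to\infty$, since $\sum1/p$ diverges. Letting $p_0\to\infty$ afterwards completes the proof.
\end{proof}

\end{document}
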